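\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DPP}{\mathrm{DPP}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\poly}{poly}
\newsavebox{\abox}
\newenvironment{algbox}
 {\begin{center}\begin{lrbox}{\abox}\begin{minipage}{0.9\textwidth}}
 {\end{minipage}\end{lrbox}\fbox{\usebox{\abox}}\end{center}}

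\title{Current Flow Group Closeness within a Factor of Two\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The current flow closeness of a vertex group $S$ in a graph with Laplacian $L$ is $n/\Tr(L_{-S}^{-1})$. Finding the best group of $k$ vertices is NP-hard, and the known greedy algorithms approximate only the improvement over the best single vertex. We prove that the minimum of $\Tr(L_{-S}^{-1})$ over $|S|=k$ lies between $\Lambda_k$ and $2\Lambda_k$, where $\Lambda_k$ is the sum of the reciprocals of all but the $k$ smallest eigenvalues of $L$. The constant $2$ is optimal for every $k$. Two randomized algorithms follow. The first takes cubic time and has ratio $2$ in expectation. The second returns exactly $k$ vertices, has ratio $2+\eps$, retains the greedy guarantee, and runs in nearly linear time with no dependence on $k$. We also show that there is no polynomial time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
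\end{abstract}

\section{Introduction}

Choosing a few vertices that are well connected to the rest of a network is a basic task in graph mining. When distance is measured by effective resistance, all paths contribute, which is the idea behind current flow closeness~\cite{BF05}. Li, Peng, Shan, Yi and Zhang~\cite{LPSYZ} extended this centrality to groups. For a connected weighted graph with $n$ vertices, $m$ edges and Laplacian $L$, they set
\[
 C(S)=\frac{n}{f(S)},\qquad f(S)=\sum_{u\in V}R(u,S)=\Tr(L_{-S}^{-1}),
\]
where $R(u,S)$ is the effective resistance between $u$ and $S$. \emph{Current flow closeness maximization} (CFCM) asks for a set of $k$ vertices that maximizes $C$. Write $\OPT$ for the corresponding minimum of $f$, and $u^*$ for the best single vertex. The main theorem of~\cite{LPSYZ} is that, for $k\ge2$, a greedy algorithm finds in time $\widetilde O(km\eps^{-2})$ a set $S$ with
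\begin{equation}\label{eq:old}
 (1+\eps)f(\{u^*\})-f(S)\ \ge\ \Big(1-\frac{k}{k-1}\cdot\frac1e-\eps\Big)\big((1+\eps)f(\{u^*\})-\OPT\big).
\end{equation}
This leaves two gaps. The running time is quadratic when $k$ is proportional to $n$. Moreover, \eqref{eq:old} does not bound $f(S)/\OPT$, and for greedy this ratio can be $\Omega(n)$ (Remark~\ref{rem:greedy}). The best ratio for exactly $k$ vertices that we know of is $k$, which comes from column subset selection~\cite{YB26,GS12}.

In this paper we close both gaps. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of $L$, and let $\Lambda_k=\sum_{i>k}1/\lambda_i$. We show in Section~\ref{sec:hard} that some constant factor is unavoidable. In Section~\ref{sec:spec} we prove the sharp inequality
\[
 \Lambda_k\le\OPT\le2\Lambda_k .
\]
It leads to two algorithms:
\begin{enumerate}
\item An $O(n^3)$ time algorithm with $\E f(S)\le2\Lambda_k$ (Section~\ref{sec:cubic}).
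\item An algorithm with running time $m\cdot\poly(\eps^{-1}\log(nw_{\max}/w_{\min}))$ for every $k$, whose output satisfies both $f(S)\le(2+\eps)\Lambda_k$ and \eqref{eq:old} with high probability (Section~\ref{sec:fast}).
\end{enumerate}
Both sample from a determinantal point process. The second rests on an approximate sampler for such processes that needs only polylogarithmically many matrix--vector products. The polynomial in its running time has high degree, so this is an asymptotic result, and we report no experiments.

\subsection{Related Works}

The function $f$ is also the objective in leader selection~\cite{PB10,CP11} and in subset selection for Gaussian free fields~\cite{MS12}. Its supermodularity~\cite{CP11,MS12,LPSYZ} underlies the greedy guarantees. Xia and Zhang~\cite{XZ25} accelerated the greedy algorithm by sampling forests, with the same guarantee and still $k$ rounds. Fornace and Lindsey~\cite{FL24,FL25} related $f$ to Nystr\"om approximation, and bounded the error of greedy selection with an enlarged budget.

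Yalamanchili and Bhaskara~\cite{YB26} show that once one vertex is fixed, minimizing $f$ is an instance of column subset selection. For general matrices, $t$ columns achieve $(t+1)/(t-r+1)$ times the optimal rank-$r$ error~\cite{GS12}. For $t=r$ the factor $r+1$ cannot be improved~\cite{DRVW06}. The distribution that we use, the projection process of the leading eigenvectors, was analyzed for general matrices in~\cite{BBC20,CK24}, with a factor that grows with the rank. Our contribution is that for Laplacians the factor is $2$. The roots of a random spanning forest form a related process with small hitting times~\cite{AG18}, but their number is random.

Section~\ref{sec:fast} borrows several ideas. Adding a random prefix of the greedy candidates is the adaptive sequencing of~\cite{BRS19}. Sampling coordinates in batches from their marginals is familiar from parallel sampling~\cite{AGR24}, and our error analysis uses the stochastic covering property~\cite{PP14}. Lowering $k$ until the optimum has well separated clusters is a device from $k$-median clustering~\cite{ABS10,CGLSS25}. Fast exact samplers for determinantal processes, such as~\cite{DCV19}, take time polynomial in $k$.

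\section{Preliminaries}

\subsection{Notations}

Throughout, $G=(V,E,w)$ is connected and $1\le k<n$. We put $\sigma_i=1/\lambda_i$, with $\sigma_1=\infty$. For a matrix $A$, we write $A_S$ for the rows indexed by $S$, $A_{ST}$ for a block, and $A_{-S}$ for $A$ without the rows and columns in $S$. The indicator vector of $S$ is $\one_S$, and $t_+=\max\{t,0\}$.

\subsection{Laplacians and Effective Resistances}

Let $\En(x)=x^\top Lx$ and $p_u=L^{\dagger/2}e_u$. Then $\sum_up_u=0$ and $R(u,v)=\|p_u-p_v\|^2$. Fix a nonempty set $S$. For $s\in S$, let $h_s$ be the function that is $1$ at $s$, zero on $S-s$, and harmonic outside $S$. These functions are nonnegative and sum to $1$. The Schur complement $L^S$ of $L$ onto $S$ has entries $h_s^\top Lh_t$ and is the Laplacian of a connected graph. If $|S|\ge2$, its degrees are $d_s=\En(h_s)=1/R(s,S-s)$.

\begin{fact}\label{fact:res}
Let $u,v\in V$, $s\in S$ and $x\in\R^V$.
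\begin{enumerate}
\item[(a)] $(x_u-x_v)^2\le R(u,v)\En(x)$, and $R(u,S)\le R(u,v)+R(v,S)$.
\item[(b)] $R(u,S)$ is the squared distance from $p_u$ to the affine hull of $\{p_t:t\in S\}$.
\item[(c)] $h_s(u)R(u,s)\le R(u,S)$.
\item[(d)] On nonempty sets, $f$ is nonincreasing and supermodular~\cite{CP11,LPSYZ}.
\end{enumerate}
\end{fact}

Part (a) is standard, and (b) is Thomson's principle. For (c) with $u\notin S$, note that the edge $us$ has weight $h_s(u)/R(u,S)$ in $L^{S+u}$.

We also need vertex masses $\mu\in\R_{\ge0}^V$. Let $U$ be the support of $\mu$ and $M=\diag(\mu_U)$, and put
\[
 f_\mu(S)=\sum_u\mu_uR(u,S),\qquad L_\mu=M^{-1/2}L^UM^{-1/2}.
\]
The null space of $L_\mu$ is spanned by $\sqrt\mu$. Let $\Lambda_k(\mu)$ be the sum of the reciprocals of all but its $k$ smallest eigenvalues. Schur complements preserve electrical energies, so, padding with zeros,
\begin{equation}\label{eq:mass}
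 b^\top L_\mu^\dagger b=(M^{1/2}b)^\top L^\dagger(M^{1/2}b)\qquad\text{for } b\in\R^U,\ b\perp\sqrt\mu .
\end{equation}

\subsection{Determinantal Point Processes}

A \emph{kernel} is a symmetric matrix with $0\preceq K\preceq I$. We write $S\sim\DPP(K)$ if $\Pr[A\subseteq S]=\det K_{AA}$ for all $A$. The complement of $S$ then has law $\DPP(I-K)$. The distance $\W$ between two laws of random sets is the minimum of $\E|S\triangle S'|$ over all couplings.

\begin{fact}[\cite{Ly03,HKPV06,BBL09}]\label{fact:dpp}
\leavevmode
\begin{enumerate}
\item[(a)] If $Y$ has $k$ orthonormal columns, then $\DPP(YY^\top)$ gives each set $S$ of size $k$ probability $\det(Y_S)^2$. If $K=\sum_i\phi_iv_iv_i^\top$ is a spectral decomposition, then $\DPP(K)$ is the mixture of $\DPP(\sum_{i\in J}v_iv_i^\top)$, where $J$ contains each $i$ independently with probability $\phi_i$.
\item[(b)] Let $A=T\sqcup T'$ have complement $B$. Given the event $S\cap A=T$, of positive probability, $S\cap B$ has kernel $K_{BB}-K_{BA}(K_{AA}-\diag\one_{T'})^{-1}K_{AB}$. If $K$ is a projection, so is this kernel.
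\item[(c)] If $K\preceq K'$, the two processes can be coupled so that $S\subseteq S'$. Hence their distance is $\Tr(K'-K)$.
\end{enumerate}
\end{fact}

\section{Hardness of Approximation}\label{sec:hard}

The vertex cover reduction of~\cite{MS12,LPSYZ} can be made to preserve a gap.

\begin{theorem}\label{thm:hard}
There is a constant $\alpha>0$ such that approximating CFCM within a factor $1+\alpha$ is NP-hard, even on unweighted $3$-regular graphs.
\end{theorem}

\begin{proof}
Let $G$ be connected and $3$-regular, and let $|S|=k$. Let $A$ be the adjacency matrix of $G[V\setminus S]$, and $z$ its number of edges. Since $L_{-S}=3I-A$ is positive definite and $A$ is entrywise nonnegative,
\[
 f(S)=\sum_{i\ge0}\frac{\Tr A^i}{3^{i+1}}\ge\frac{n-k}{3}+\frac{2z}{27}.
\]
If $k$ is the size of a minimum vertex cover, then $k\ge n/2$ and $\OPT=(n-k)/3$. A $(1+\alpha)$-approximate solution therefore has $z\le4.5\alpha k$, and adding one endpoint of each uncovered edge gives a cover of size at most $(1+4.5\alpha)k$. We can try every $k$. The theorem follows because vertex cover on $3$-regular graphs is NP-hard to approximate within some constant greater than $1$~\cite{CC06}.
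\end{proof}

\section{A Spectral Bound for Current Flow Group Closeness}\label{sec:spec}

The factor $2$ comes from the following lemma.

\begin{lemma}\label{lem:key}
Let $|S|\ge2$. The unit vectors $y_s=L^{1/2}h_s/\sqrt{d_s}$, $s\in S$, satisfy $\sum_sy_sy_s^\top\preceq2I$. Consequently, for every $z\perp\one$,
\[
 \sum_{s\in S}\frac{(z^\top h_s)^2}{d_s}\le2z^\top L^\dagger z .
\]
\end{lemma}

\begin{proof}
The Gram matrix of the $y_s$ is the normalized Laplacian of $L^S$, whose eigenvalues are at most $2$. Now evaluate the quadratic form at $L^{\dagger/2}z$.
\end{proof}

\begin{lemma}\label{lem:dpp}
Let $P$ be an orthogonal projection on $\R^U$ with $P\sqrt\mu=\sqrt\mu$, and let $S\sim\DPP(P)$. Then $\E f_\mu(S)\le2\Tr((I-P)L_\mu^\dagger)$.
\end{lemma}

\begin{proof}
Write $P=YY^\top$, where $Y$ has $k$ orthonormal columns. For $T\subseteq U$ with $|T|=k+1$, define $b_T\in\R^U$ by
\[
 b_T^\top x=\det\,[\,Y\ \ x\,]_T\qquad\text{for all }x\in\R^U .
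\]
This vector is supported on $T$, with entries $b_T(u)=\pm\det Y_{T-u}$. It is orthogonal to the columns of $Y$, and hence to $\sqrt\mu$. By the Cauchy--Binet formula,
\[
 \sum_T(b_T^\top x)^2=\det\big([Y\ x]^\top[Y\ x]\big)=x^\top(I-P)x,
\]
so $\sum_Tb_Tb_T^\top=I-P$. Group the pairs $(S,u)$ with $u\in U\setminus S$ according to $T=S+u$. This gives
\[
 \E f_\mu(S)=\sum_T\sum_{u\in T}\mu_u\,b_T(u)^2R(u,T-u).
\]
Apply Lemma~\ref{lem:key} to the set $T$ and the vector $z=M^{1/2}b_T$, for which $z^\top h_u=z_u$. By~\eqref{eq:mass}, the inner sum is at most $2b_T^\top L_\mu^\dagger b_T$. Summing over $T$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:spec}
For every connected graph and every $1\le k<n$, we have $\Lambda_k\le\OPT\le2\Lambda_k$. For no $k$ can the constant $2$ be lowered.
\end{theorem}

\begin{proof}
By Cauchy interlacing, the $i$th smallest eigenvalue of $L_{-S}$ is at most $\lambda_{i+k}$, so $f(S)\ge\Lambda_k$. For the upper bound, apply Lemma~\ref{lem:dpp} with $\mu=\one$ and with $P$ the projection onto the first $k$ eigenvectors of $L$.

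For sharpness, take a path on $k+1$ vertices whose first edge has weight $t$ and whose other edges have weight $1$. Then $\OPT\ge1/(t+1)$, while $\Lambda_k=1/\lambda_n\le1/(2t)$. Let $t\to\infty$.
\end{proof}

\section{A Cubic Time Algorithm}\label{sec:cubic}

The proof of Theorem~\ref{thm:spec} is already an algorithm.

\begin{algbox}
$S=\textsc{ExactSelect}(G,k)$
\begin{enumerate}
\item Compute orthonormal eigenvectors $Y$ of $L$ for $\lambda_1,\dots,\lambda_k$.
\item Return a sample from $\DPP(YY^\top)$.
\end{enumerate}
\end{algbox}

\begin{theorem}
\textsc{ExactSelect} runs in time $O(n^3)$ and returns $k$ vertices with $\E f(S)\le2\OPT$. In particular, $\E\,C(S)$ is at least half of the maximum closeness.
\end{theorem}

\begin{proof}
The sequential sampler of~\cite{HKPV06} makes $k$ rank-one updates to an $n\times n$ matrix. The bounds follow from Lemma~\ref{lem:dpp}, Theorem~\ref{thm:spec} and Jensen's inequality.
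\end{proof}

\begin{remark}\label{rem:greedy}
The greedy algorithm has no constant ratio. Join a new vertex $z$ by one edge to each of three disjoint cliques on $t\ge7$ vertices, and let $k=3$. We have $f(\{z\})<3t+6$ and $f(\{v\})\ge4t$ for $v\ne z$, so greedy starts with $z$. It then misses a clique and pays at least $t$. The three neighbors of $z$ cost less than $7$.
\end{remark}

\section{A Nearly Linear Time Algorithm}\label{sec:fast}

We cannot afford $k$ eigenvectors or an exact sample. We therefore sample approximately, and repair the errors greedily with a part of the budget that the optimum hardly needs. If there is little such slack, most vertices of an optimal solution lie in tight, isolated clusters. Contracting these clusters removes most of the randomness from the process, which makes the sampling error small compared with the slack.

We scale the weights to lie in $[1,\omega]$, and assume $\eps\le1/100$. Let $\ell=\lceil C_0\ln(n\omega/\eps)\rceil$ for a large constant $C_0$, and let $O^*(\cdot)$ hide factors $\poly(\ell/\eps)$. For $|S|=k$ we have $1/(n\omega)\le\Lambda_k\le f(S)\le n^2$. Write $g_A(u)=f(A)-f(A+u)$.

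\begin{fact}\label{fact:tools}
Each of the following takes time $O^*(m)$ and succeeds with high probability:
\begin{enumerate}
\item[(a)] solving a Laplacian or SDDM system of size $O(m)$ to error $e^{-\poly(\ell/\eps)}$~\cite{ST14};
\item[(b)] estimating all $f(\{u\})$, or all $g_A(u)$ for a nonempty $A$, within $1\pm\eps$~\cite{LPSYZ};
\item[(c)] estimating $f(A)$, or $f(A)-f(A')$ for $A\subseteq A'$, within $1\pm\eps$, since both are traces of positive semidefinite matrices~\cite{AT11};
\item[(d)] finding points $\tilde p_u\in\R^\ell$ with $R(u,v)\le\|\tilde p_u-\tilde p_v\|^2\le2R(u,v)$~\cite{SS11}.
\end{enumerate}
\end{fact}

We also use the Johnson--Lindenstrauss (JL) lemma in this form: $O(\xi^{-2}\ell)$ products with $A^\top$ give a sketch that estimates $\|Ax\|^2$ within $1\pm\xi$ for polynomially many fixed vectors $x$. Our iterative methods are nested to constant depth, and each runs for $O^*(1)$ steps. Working to error $e^{-\poly(\ell/\eps)}$ thus makes numerical errors negligible, and we treat linear solves and polynomial approximations as exact.

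\subsection{Greedy Extension in Batches}

The first routine removes the factor $k$ from the greedy algorithm.

\begin{algbox}
$A'=\textsc{Extend}(A)$, for $1\le|A|\le k$
\begin{enumerate}
\item Set $b\gets k-|A|$, $\tau\gets n^2$ and $X\gets V$. Repeat steps 2 and 3 while $b>0$.
\item Delete from $X$ every $u$ whose estimate of $g_A(u)$ is below $\tau$. If $X=\emptyset$, set $\tau\gets\tau/(1+\eps)$ and $X\gets V$, and repeat this step.
\item Draw $u_1,\dots,u_b$ independently and uniformly from $X$. Say that $t$ \emph{passes} if the estimate of $f(A)-f(A\cup\{u_1,\dots,u_t\})$ is at least $(1-6\eps)\tau t$. By binary search, find a passing $t$ such that $t=b$ or $t+1$ fails. Add $u_1,\dots,u_t$ to $A$, and set $b\gets b-t$.
\item Pad $A$ to size $k$ and return it.
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:extend}
With high probability, \textsc{Extend} runs in time $O^*(m)$, and for every $D\ge1$ and every nonempty $S$ with $|S\setminus A|\le D$,
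\[
 f(A')-f(S)\le e^{-(1-9\eps)(k-|A|)/D}\,(f(A)-f(S))_+ .
\]
\end{lemma}

\begin{proof}
Gains never increase, so all of them are always at most $\tau(1+\eps)/(1-\eps)$. A batch of length $t$ therefore lowers $f$ by at least $(1-9\eps)t\max_ug_A(u)$. By supermodularity, $\max_ug_A(u)\ge(f(A)-f(S))/D$. Multiplying the resulting decay factors gives the inequality.

Call a vertex \emph{dead} if its gain is below $(1-\eps)\tau$. Step 2 deletes all dead vertices, so $t=1$ passes. Let $t^*$ be the first length at which the prefix makes an $\eps$ fraction of $X$ dead, or $b$ if there is none. Each $u_i$ with $i\le t^*$ is dead on arrival with conditional probability at most $\eps$. By the maximal inequality for averages of independent Bernoulli variables, with probability at least $3/4$ each prefix of length $t\le t^*$ has at most $4\eps t$ dead arrivals. Then all these lengths pass, and the search returns $t\ge t^*$. So either the budget is exhausted or $X$ loses an $\eps$ fraction. Each threshold thus lasts $O(\ell/\eps)$ rounds with high probability. There are $O(\ell/\eps)$ thresholds, since a vertex outside $A$ has gain at least $1/(n\omega)$.
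\end{proof}

\subsection{Approximate Sampling}

\begin{definition}
A kernel $K$ of order at most $n$ is \emph{$\mathcal T$-fast} if it is a principal submatrix of an orthogonal projection of order $O(n)$ that can be applied to a vector in time $\mathcal T\ge n$. We put $\var(K)=\sum_uK_{uu}(1-K_{uu})$.
\end{definition}

If $K$ is fast, so is $I-K$. The diagonal entries of a projection are the squared norms of its columns, so JL estimates all $K_{uu}$ to small relative error.

\begin{lemma}\label{lem:couple}
Let $S\sim\DPP(K)$.
\begin{enumerate}
\item[(a)] Suppose that $S\cap A$ takes every value with positive probability. Then the laws of $S\setminus A$ given $S\cap A=T_1$ and given $S\cap A=T_2$ are at distance at most $|T_1\triangle T_2|$.
\item[(b)] The law of $S$ is within $\sum_{u\ne v}K_{uv}^2$ of the product law with the same marginals.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=K_{uu}\in(0,1)$, and let $z$ be column $u$ of $K$ without its diagonal entry. Since $K^2\preceq K$, we have $\|z\|^2\le\kappa(1-\kappa)$. Given $u\in S$ and given $u\notin S$, the other coordinates have kernels $K_{-u}-zz^\top/\kappa$ and $K_{-u}+zz^\top/(1-\kappa)$. By Fact~\ref{fact:dpp}(c), these laws are at distance $\|z\|^2/(\kappa(1-\kappa))\le1$. Changing one coordinate of $A$ at a time proves (a). The same formula shows that making $u$ independent of the other coordinates moves the law by at most $2\|z\|^2$. Doing so for each coordinate in turn proves (b).
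\end{proof}

The next routine decides the coordinates in a set $\Omega$. Its error is small when few of them are likely to be chosen.

\begin{algbox}
$(T,K'')=\textsc{Pass}(K,\Omega,\delta)$
\begin{enumerate}
\item For $u\in\Omega$, set $\pi_u=\frac12\max\{\kappa_u,\delta/n\}$, where $\kappa_u\in[K_{uu}/2,K_{uu}]$ is an estimate. Let $K'$ be the kernel of the process obtained from $\DPP(K)$ by redrawing each $u\in\Omega$, independently with probability $\delta$, as a Bernoulli$(\pi_u)$ variable.
\item Assign each $u\in\Omega$ to one of $q=\lceil\delta^{-3}\rceil$ batches uniformly at random.
\item For each batch in turn, estimate within $1\pm\delta^2$ its marginals under $K'$, conditioned on all earlier decisions. Decide its members independently with these probabilities, capped at $1$.
\item Return the chosen set $T\subseteq\Omega$ and the conditional kernel $K''$ outside $\Omega$.
\end{enumerate}
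\end{algbox}

\begin{lemma}\label{lem:sample}
Let $K$ be $\mathcal T$-fast and $0<\delta<1/2$. There is a routine $\textsc{Sample}(K,\delta)$ that runs in time $\mathcal T\poly(\delta^{-1}\log n)$ and whose output law is within $O(\delta(1+\var K))$ of $\DPP(K)$.
\end{lemma}

\begin{proof}
We first analyze \textsc{Pass}. Let $\tau=1+\Tr K_{\Omega\Omega}$, so that $\sum_u\pi_u\le\tau$. Redrawing moves the law by at most $2\delta\tau$. Expanding determinants shows that $K'=NKN+\delta\diag\pi$, where $N$ is diagonal with entries $\sqrt{1-\delta}$ on $\Omega$ and $1$ elsewhere, and $\pi=0$ off $\Omega$. This kernel is fast. Indeed, for each $u\in\Omega$ add coordinates $u',u''$ carrying the projection onto $\sqrt{\pi_u}e_{u'}+\sqrt{1-\pi_u}e_{u''}$, and rotate the plane of $u,u'$ by $\arcsin\sqrt\delta$. Moreover,
\begin{equation}\label{eq:reg}
 \delta\diag\pi_\Omega\preceq K'_{\Omega\Omega}\preceq(1-\delta/2)I,\qquad K'_{uu}\le4\pi_u\quad(u\in\Omega).
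\end{equation}

Let $T$ and $T'$ be the vertices accepted and rejected so far, let $A=T\cup T'$, and let $H$ be the conditional kernel. Conditioning on $T'$ adds $K'_{uT'}(I-K'_{T'T'})^{-1}K'_{T'u}\le2K'_{uu}/\delta$ to the marginal of $u$. Conditioning on $T$ can only lower it. Hence
\begin{equation}\label{eq:marg}
 H_{uu}\le12\pi_u/\delta\qquad(u\in\Omega\setminus A).
\end{equation}

\emph{Time.} By Fact~\ref{fact:dpp}(b), $H$ is fast once we can solve systems in $K'_{AA}-\diag\one_{T'}$. Scale the rows and columns in $T$ by $\pi_u^{-1/2}$. By~\eqref{eq:reg}, the result has the form
\[
 \begin{pmatrix}X_1&X_2\\X_2^\top&-X_3\end{pmatrix},\qquad X_1\succeq\delta I,\quad X_3\succeq\tfrac\delta2I .
\]
Pairing the image of $(x,y)$ with $(x,-y)$ shows that its singular values are at least $\delta/2$. They are at most $\|X_1\|+2$. With $z_u=K'^{1/2}e_u$, we have $\|X_1\|=\|\sum_{u\in T}z_uz_u^\top/\pi_u\|$, and each summand has norm at most $4$. By~\eqref{eq:marg}, $T$ is contained in a set that includes each $u$ independently with probability $O(\pi_u/\delta)$. The matrix Chernoff bound~\cite{Tr12} gives $\|X_1\|=O(\delta^{-1}+\log n)$ with probability $1-\delta/n$. Chebyshev iteration on the normal equations then shows that $H$ is $\mathcal T\poly(\delta^{-1}\log n)$-fast. In particular this holds for $K''$. We stop with an arbitrary output if the time bound is exceeded. This event and the failure of an estimate have total probability $O(\delta/n)$, and add $O(\delta)$ to the distance.

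\emph{Error.} Consider the hybrid process that decides the first $i$ batches as \textsc{Pass} does and then samples everything else exactly from $H$. By Lemma~\ref{lem:couple}(a), consecutive hybrids differ by at most twice the expected distance between the true conditional law of a batch and the law that we use. By~\eqref{eq:marg}, the estimated marginals contribute $O(\delta\tau)$ over all batches.

It remains to bound the effect of independence. When $t$ batches remain, each undecided $u\in\Omega$ joins the next one independently with probability $1/t$. By Lemma~\ref{lem:couple}(b) and $H^2\preceq H$, the expected error is at most $t^{-2}\sum_{u\in\Omega\setminus A}H_{uu}$. A vertex is undecided with probability $t/q$, so by~\eqref{eq:marg} this averages to at most $12\tau/(\delta tq)$. The sum over $t$ is $O(\delta\tau)$. Thus the union of $T$ with an exact sample from $K''$ is within $O(\delta\tau)$ of $\DPP(K)$.

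\emph{Two passes.} \textsc{Sample} estimates the diagonal of $K$ within $1\pm0.1$. It lets $\Omega$ be the set of coordinates with estimate at most $1/2$, and $B$ the rest. Then $\Tr K_{\Omega\Omega}+\Tr(I-K)_{BB}\le3\var K$. It calls $\textsc{Pass}(K,\Omega,\delta)$, and then $\textsc{Pass}(I-K'',B,\delta)$ to choose the vertices of $B$ that are left out. The error bound for the first pass gives $\E\Tr(I-K'')\le\Tr(I-K)_{BB}+O(\delta\tau)$. So both passes have error $O(\delta(1+\var K))$.
\end{proof}

We apply the sampler to a smooth version of the spectral projection. Let $r=\lceil\ell/\eps\rceil$ and
\[
 K_x=\big(I+(xL_\mu)^{2r}\big)^{-1}.
\]

\begin{lemma}\label{lem:filter}
If $\mu$ has integer entries summing to $n$ and $|\ln x|=O(\ell)$, then $K_x$ is $O^*(m)$-fast.
\end{lemma}

\begin{proof}
The matrix $Y=(I+xL_\mu)^{-1}$ has spectrum in $[0,1]$. It equals $M^{1/2}((\diag\mu+xL)^{-1})_{UU}M^{1/2}$, so one SDDM solve applies it. The projection onto $\{(v,(xL_\mu)^rv):v\in\R^U\}$ has blocks $\psi_i(Y)$ for $i=0,1,2$, where $\psi_i(y)=z^{ir}/(1+z^{2r})$ and $z=(1-y)/y$. Its first diagonal block is $\psi_0(Y)=K_x$.

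For complex $y$ within $1/(100r)$ of $[0,1]$, either $|z|\notin[1/2,2]$ or $\operatorname{Re}z^{2r}\ge0$. So $\psi_i$ is analytic and bounded by $2$ there. Its Chebyshev expansion of degree $O(r\log(r/\xi))$ therefore has error at most $\xi$.
\end{proof}

\subsection{Contraction of Isolated Clusters}

In this subsection we fix $2\le k_0<n$ and $0<c\le\sigma_{k_0}$, and put
\[
 \Lambda=\Lambda_{k_0},\qquad\gamma=\frac{\eps}{100},\qquad\theta=\gamma c,\qquad a=\frac{\eps}{10^4\ell^3},\qquad F=(I+\theta L)^{-1}.
\]
The routine below needs only $\theta$.

\begin{definition}
A nonempty set $Z$ is a \emph{cluster} if $R(u,v)\le\eps\theta/|Z|$ for all $u,v\in Z$, and $\one_Z^\top(I-F)\one_Z\le\eps|Z|$.
\end{definition}

In the norm defined by $F$, the vector $\one_Z/|Z|$ has squared length in $[1-\eps,1]/|Z|$. Also $(e_u-e_v)^\top F(e_u-e_v)\le R(u,v)/\theta\le\eps/|Z|$ for $u,v\in Z$. The triangle inequality gives
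\begin{equation}\label{eq:Fuu}
 0.8\le|Z|F_{uu}\le1.21\qquad(u\in Z).
\end{equation}
In particular, the sizes of two intersecting clusters differ by a factor less than $2$.

\begin{algbox}
$\mu=\textsc{Contract}(G,\theta)$
\begin{enumerate}
\item Compute the points $\tilde p_u\in\R^\ell$ of Fact~\ref{fact:tools}(d).
\item For each power of two $1\le t\le3n$, and $\ell$ times independently, partition $V$ by a randomly shifted grid of side $\xi_t=\sqrt{\eps\theta/(\ell t)}$. Call $u$ \emph{padded} if $\tilde p_u$ is at distance at least $\xi_t/(8\ell)$ from the boundary of its cell.
\item Call a part $Z$ a \emph{candidate} if $t/4\le|Z|\le t$, at least half of $Z$ is padded, and an upper estimate of $\one_Z^\top(I-F)\one_Z$, correct within a factor $2$, is at most $\eps|Z|$. Take a maximal family $\Z$ of disjoint candidates.
\item For each $Z\in\Z$, pick $s_Z\in Z$ uniformly and independently. Give mass $|Z|$ to $s_Z$ and mass $0$ to the rest of $Z$. All other vertices have mass $1$.
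\end{enumerate}
\end{algbox}

The estimates in step 3 come from JL, because $x^\top(I-F)x=\|(I-F)x\|^2+\theta\En(Fx)$. The routine takes time $O^*(m)$, and with high probability every candidate is a cluster. We assume this below. Let $\Delta=\sum_{Z\in\Z}\sum_{u\in Z}R(u,s_Z)$. By Fact~\ref{fact:res}(a),
\begin{equation}\label{eq:move}
 |f(S)-f_\mu(S)|\le\Delta\qquad\text{for every nonempty }S.
\end{equation}
The next lemma shows that the decrease in the spectral bound pays for $\Delta$.

\begin{lemma}\label{lem:cost}
Over the choice of the $s_Z$, we have $\E[2\Lambda_{k_0}(\mu)+\Delta]\le(2+25\eps)\Lambda$.
\end{lemma}

\begin{proof}
Let $X=L^{\dagger/2}$, whose rows are the $p_u$. Let $\Pi$ be the orthogonal projection that averages a vector over each $Z\in\Z$. Write $\bar p_Z$ for the mean of the $p_u$ over $Z$, and put
\[
 \nu_Z=\sum_{u\in Z}\|p_u-\bar p_Z\|^2=\frac1{2|Z|}\sum_{u,v\in Z}R(u,v)\le\frac{\eps\theta}2,\qquad\nu=\sum_Z\nu_Z=\Tr((I-\Pi)L^\dagger).
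\]
Then $\E\Delta=2\nu$.

Let $P$ project onto the first $k_0$ eigenvectors of $L$, and let $P'$ project onto the range of $\Pi P$. Put $X'=\Pi X+\sum_Z\one_Z(p_{s_Z}-\bar p_Z)^\top$. The isometry $x\mapsto M^{1/2}x_U$ from the range of $\Pi$ to $\R^U$ takes $X'$ to $M^{1/2}X_U$. It takes $P'$ to a projection of rank at most $k_0$ that fixes $\sqrt\mu$. By~\eqref{eq:mass} and Ky Fan's principle, $\Lambda_{k_0}(\mu)\le\|(I-P')X'\|_{\mathrm{Fro}}^2$.

Since $(I-P')\Pi P=0$, we have $\|(I-P')\Pi x\|\le\|\Pi(I-P)x\|$ for all $x$. The vectors $p_{s_Z}-\bar p_Z$ are independent with mean zero. Hence
\begin{align}
 \E\Lambda_{k_0}(\mu)&\le\|\Pi(I-P)X\|_{\mathrm{Fro}}^2+\sum_Z\frac{\|(I-P)\one_Z\|^2}{|Z|}\nu_Z\notag\\
 &=\Lambda-\nu+\Tr((I-\Pi)PL^\dagger)+\sum_Z\frac{\|(I-P)\one_Z\|^2}{|Z|}\nu_Z .\label{eq:three}
\end{align}

For the last sum, let $P_\theta\succeq P$ project onto the eigenvectors with $\sigma_i\ge\theta$. Then $I-P_\theta\preceq2(I-F)$, and $P_\theta-P$ has rank at most $\Lambda/\theta$. The vectors $\one_Z/\sqrt{|Z|}$ are orthonormal, so the sum is at most $2\eps\nu+\eps\Lambda/2$.

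For the trace term, note that $PL^\dagger\preceq2FL^\dagger$, and that $FL^\dagger=L^\dagger-\theta F$ on $\one^\perp$. Take distinct $u,v\in Z$, and let $b=e_u-e_v$ and $\rho=R(u,v)$. Let $x\ge0$ be the potential of the unit current from $u$ to $v$, with $x_v=0$ and $x_u=\En(x)=\rho$. Let $g=Fe_u/F_{uu}\ge0$ and $y=\min\{x,\rho g\}$. Then $b^\top y=\rho$. Using $\En(y)\le\En(x)+\En(\rho g)$ and~\eqref{eq:Fuu}, we get
\[
 y^\top(L+I/\theta)y\le\rho+\frac{\rho^2}{\theta F_{uu}}\le(1+2\eps)\rho .
\]
By Cauchy--Schwarz, $\theta b^\top Fb\ge\rho/(1+2\eps)$, and so $b^\top FL^\dagger b\le2\eps\rho$. Averaging over the pairs in each cluster gives $\Tr((I-\Pi)PL^\dagger)\le4\eps\nu$.

Now \eqref{eq:three} reads $0\le\E\Lambda_{k_0}(\mu)\le(1+\eps/2)\Lambda-(1-6\eps)\nu$. This implies $\nu\le2\Lambda$, and the lemma follows.
\end{proof}

We next show that \textsc{Contract} finds almost all clusters of a good solution. By Theorem~\ref{thm:spec}, there is a set $O$ with $|O|=k_0$ and $f(O)\le2\Lambda$. For $o\in O$, let $h_o$ and $d_o$ refer to this set, and define
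\[
 n_o=\|h_o\|^2,\qquad f_o=\sum_uh_o(u)^2R(u,o),\qquad B_o(t)=\{u:R(u,o)\le t\theta/n_o\}.
\]
Call $o$ \emph{good} if $d_o\le2n_o/c$ and $f_o\le a\gamma\theta$.

\begin{lemma}\label{lem:good}
All but $O(\Lambda/(a\gamma\theta))$ vertices of $O$ are good.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:res}(c), $\sum_of_o\le f(O)$, which handles the second condition.

For the first, let $\Gamma$ project onto the span of the vectors $y_o$ of Lemma~\ref{lem:key}. This span has dimension $k_0-1$. It is parallel to the affine hull of $\{p_o\}$, because $Lh_o$ is supported on $O$ and sums to zero. As $\sum_up_u=0$, Fact~\ref{fact:res}(b) gives $\Tr((I-\Gamma)L^\dagger)\le f(O)$.

On $\one^\perp$, split $L^\dagger-cI=A_+-A_-$ into its positive and negative parts. Since $y_o^\top L^\dagger y_o\le n_o/d_o$, we have $(c-n_o/d_o)_+\le y_o^\top A_-y_o$. Since $\sigma_{k_0}\ge c$, we have $\Tr(\Gamma A_+)\le\sum_{i=2}^{k_0}(\sigma_i-c)$. By Lemma~\ref{lem:key},
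\[
 \sum_o\Big(c-\frac{n_o}{d_o}\Big)_+\le2\Tr(\Gamma A_-)\le2\Big(\sum_{i=2}^{k_0}\sigma_i-\Tr(\Gamma L^\dagger)\Big)\le2f(O).
\]
So at most $8\Lambda/c$ vertices violate the first condition.
\end{proof}

\begin{lemma}\label{lem:found}
With high probability, for every good $o$ there is $Z_o\in\Z$ with $B_o(a)\subseteq Z_o\subseteq B_o(1)$. These clusters are distinct, $|Z_o|\ge0.9n_o$, and $h_o\ge0.9$ on $Z_o$.
\end{lemma}

\begin{proof}
Fix a good $o$. On $B_o(1)$, Fact~\ref{fact:res}(a) gives $(1-h_o)^2\le2\gamma$. Outside $B_o(a)$, the squares of $h_o$ sum to at most $f_on_o/(a\theta)\le\gamma n_o$. So every set $Z$ with $B_o(a)\subseteq Z\subseteq B_o(1)$ has $\|h_o-\one_Z\|^2\le2\gamma|Z|+\gamma n_o$. As $\gamma\le10^{-4}$, this forces $0.9n_o\le|Z|\le1.1n_o$. Since $I-F\preceq I$ and $I-F\preceq\theta L$,
\[
 \one_Z^\top(I-F)\one_Z\le2\theta d_o+2\|h_o-\one_Z\|^2\le12\gamma n_o\le\eps|Z|/2 .
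\]

By the choice of $a$, the image of $B_o(a)$ in $\R^\ell$ has diameter less than $\xi_t/(8\ell)$ whenever $t\le9n_o$. Take the power of two $t\in[1.5n_o,3n_o)$. With probability at least $1/2$, a grid leaves $\tilde p_o$ at distance at least $\xi_t/(4\ell)$ from the boundary of its cell. The part $Z^*$ containing $o$ then lies between $B_o(a)$ and $B_o(1)$, and all of $B_o(a)$ is padded. So $Z^*$ is a candidate. With high probability this happens in one of the $\ell$ grids.

By maximality, some $Z\in\Z$ meets $Z^*$. By~\eqref{eq:Fuu}, $0.45n_o\le|Z|\le2.2n_o$. Hence $Z$ has scale $t\le9n_o$, and the diameter bounds for $Z$ and $Z^*$ give $Z\subseteq B_o(1)$. Since $|B_o(1)\setminus B_o(a)|\le0.2n_o<|Z|/2$, some padded vertex of $Z$ lies in $B_o(a)$. Therefore $B_o(a)\subseteq Z$.

Finally, $Z$ contains $o$, and it contains no other vertex of $O$ because $h_o\ge0.9$ on $B_o(1)$.
\end{proof}

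\begin{lemma}\label{lem:var}
Assume the conclusion of Lemma~\ref{lem:found} and $\Delta=O(\Lambda)$. Let $K$ be a kernel on $U$ with $K\sqrt\mu=\sqrt\mu$, $\Tr K=k_0$ and $\Tr((I-K)L_\mu^\dagger)=O(\Lambda)$. Then $\var(K)=O(\Lambda/(a\gamma\theta))$.
\end{lemma}

\begin{proof}
Let $Q=I-K$, and let $B$ be the set of representatives $s_{Z_o}$ of the good $o$. Then
\[
 \var(K)\le\sum_{s\in B}Q_{ss}+\sum_{u\notin B}K_{uu}=2\sum_{s\in B}Q_{ss}+k_0-|B| .
\]
Lemma~\ref{lem:good} bounds $k_0-|B|$, so it remains to bound the sum.

Put $\tilde h_o=M^{1/2}(h_o)_U$. Write $Q$ as a sum of matrices $bb^\top$ with $b\perp\sqrt\mu$, and apply Lemma~\ref{lem:key} and~\eqref{eq:mass} to each of them. This gives $\sum_o\tilde h_o^\top Q\tilde h_o/d_o\le2\Tr(QL_\mu^\dagger)$. Thus $\sum_{o\text{ good}}\tilde h_o^\top Q\tilde h_o/n_o=O(\Lambda/c)$.

Let $f'_o=\sum_u\mu_uh_o(u)^2R(u,o)$. By Fact~\ref{fact:res}(c) and~\eqref{eq:move}, $\sum_of'_o\le f_\mu(O)=O(\Lambda)$. Let $o$ be good and $s=s_{Z_o}$. Every vertex of $U-s$ lies outside $B_o(a)$. Also $(1-h_o(s))^2\le d_oR(s,o)$ and $h_o(s)\ge0.9$. Hence
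\[
 \|\tilde h_o-\sqrt{\mu_s}e_s\|^2=\mu_s(1-h_o(s))^2+\sum_{u\ne s}\mu_uh_o(u)^2\le n_of'_o\Big(\frac3c+\frac1{a\theta}\Big).
\]
Finally, $0.9n_oQ_{ss}\le\mu_sQ_{ss}\le2\tilde h_o^\top Q\tilde h_o+2\|\tilde h_o-\sqrt{\mu_s}e_s\|^2$. Dividing by $n_o$ and summing gives $\sum_{s\in B}Q_{ss}=O(\Lambda/(a\theta))$.
\end{proof}

\subsection{The Algorithm}

We now combine the three routines. Here $\delta=(\eps/\ell)^{C_1}$ for a large constant $C_1$.

\begin{algbox}
$S=\textsc{ApproxSelect}(G,k,\eps)$
\begin{enumerate}
\item Let $u_1$ minimize the estimate of $f(\{u\})$. Record $\textsc{Extend}(\{u_1\})$.
\item For each power of two $\theta\in[\eps^2/(400n^2\omega),\,n^2]$, repeat $1/\delta$ times:
\begin{enumerate}
\item Let $\mu=\textsc{Contract}(G,\theta)$, with support $U$. If $|U|\le k$, record $\textsc{Extend}(U)$.
\item Otherwise, for each integer power $x$ of $e^{\delta/r}$ in $[1/(4n\omega),\,4n^2]$, let $A=\textsc{Sample}(K_x,\delta)$. If $A=\emptyset$, replace it by $\{u_1\}$. If $|A|\le k$, record $\textsc{Extend}(A)$.
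\end{enumerate}
\item Return the recorded set with the smallest estimate of $f$.
\end{enumerate}
\end{algbox}

\begin{theorem}\label{thm:main}
Let $G$ be connected, $1\le k<n$, $0<\eps<1$ and $\beta=e^{-(k-1)/k}$. Run with a small constant multiple of $\eps$, \textsc{ApproxSelect} returns a set $S$ of exactly $k$ vertices. With high probability, it takes time $m\cdot\poly(\eps^{-1}\log(nw_{\max}/w_{\min}))$ and
\[
 f(S)\le(1+\eps)\min\big\{2\Lambda_k,\ \beta f(\{u^*\})+(1-\beta)\OPT\big\}.
\]
\end{theorem}

The first bound gives $f(S)\le2(1+\eps)\OPT$. The second, applied with $\eps/3$, implies~\eqref{eq:old}, because $\frac13<\beta\le\frac{k}{k-1}\cdot\frac1e$.

\begin{proof}
There are $O^*(1)$ calls, each of cost $O^*(m)$. It suffices to show that each of the two bounds holds, up to a factor $1+O(\eps)$, for some recorded set. For the second bound, apply Lemma~\ref{lem:extend} to step 1 with $D=k$.

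\emph{The slack.} Let $k_0\ge1$ be the least integer with $\Lambda_{k_0}\le(1+\eps)\Lambda_k$. Put $\Lambda=\Lambda_{k_0}$ and $j=k-k_0+1\ge1$. If $k_0=1$, step 1 suffices, as $f(\{u^*\})\le2\Lambda$. Otherwise $j\sigma_{k_0}\ge\Lambda_{k_0-1}-\Lambda_k>\eps\Lambda_k\ge\eps\Lambda/2$. Step 2 tries some $\theta=\gamma c$ with $\eps\Lambda/(4j)\le c\le\eps\Lambda/(2j)$, and then $c\le\sigma_{k_0}$. We analyze one repetition with this $\theta$.

Let $\Lambda'=\Lambda_{k_0}(\mu)$. By Lemma~\ref{lem:cost} and Markov's inequality, with probability $\Omega(\eps)$ the conclusion of Lemma~\ref{lem:found} holds and
\begin{equation}\label{eq:goodmu}
 2\Lambda'+\Delta\le(2+26\eps)\Lambda .
\end{equation}
Fix such a $\mu$. If $|U|\le k$, then $f(U)\le\Delta$ and we are done. So assume $|U|>k$.

\emph{The ideal process.} Let $\infty=\sigma'_1>\sigma'_2\ge\cdots$ be the reciprocals of the eigenvalues of $L_\mu$. The finite ones are at least $1/(n\omega)$ and sum to at most $n^2$. By continuity, some $x^*\in[1/(2n\omega),2n^2]$ has $\Tr K_{x^*}=k_0$. The kernel $K=K_{x^*}$ has eigenvalues $\phi_i=1/(1+(x^*/\sigma'_i)^{2r})$. They satisfy $x^*\phi_i\le\sigma'_i$ and $\sum_{i\le k_0}(1-\phi_i)=\sum_{i>k_0}\phi_i$. Treating the terms with $\sigma'_i>2x^*$ separately, we get
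\[
 \Tr((I-K)L_\mu^\dagger)\le\Lambda'+n^24^{-r}+2x^*\sum_{i>k_0}\phi_i=O(\Lambda).
\]
Lemma~\ref{lem:var} now gives $\var(K)\le\mathcal R$ for some $\mathcal R=\Theta(j\ell^3\eps^{-4})$.

Draw $S\sim\DPP(K)$ through the random index set $J$ of Fact~\ref{fact:dpp}(a). Then $|S|=|J|$ has mean $k_0$ and variance $\Tr(K-K^2)\le\mathcal R$. A sum of independent Bernoulli variables is unimodal, and if its mean is an integer, that integer is both a mode and a median~\cite{Da64,JS68}. By Chebyshev's inequality, the values in $[k_0,k_0+2\sqrt{\mathcal R}]$ have total probability at least $1/4$, and their probabilities are nonincreasing. Hence
\begin{equation}\label{eq:window}
 k_0\le|J|\le k_0+(j-1)/2
\end{equation}
holds with probability $\Omega(\min\{1,j/\sqrt{\mathcal R}\})=\Omega(\eps^2\ell^{-3/2})$.

Except with probability $ne^{-\ell}$, the set $J$ contains every $i$ with $\sigma'_i\ge(1+\eps)x^*$ and no $i$ with $\sigma'_i\le x^*/(1+\eps)$. Suppose that this and~\eqref{eq:window} hold. Match each $i\le k_0$ outside $J$ to a distinct $i'>k_0$ in $J$. Then $\sigma'_i\le(1+\eps)^2\sigma'_{i'}$, so $\sum_{i\notin J}\sigma'_i\le(1+\eps)^2\Lambda'$. Since $1\in J$, Lemma~\ref{lem:dpp} and Markov's inequality give $f_\mu(S)\le2(1+\eps)^3\Lambda'$ with conditional probability $\Omega(\eps)$. By~\eqref{eq:move} and~\eqref{eq:goodmu}, with probability $\Omega(\eps^3\ell^{-3/2})$ we have
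\begin{equation}\label{eq:ideal}
 |S|\le k-(j-1)/2\qquad\text{and}\qquad f(S)\le(2+O(\eps))\Lambda .
\end{equation}

\emph{The actual sample.} Step 2(b) tries some $x$ with $|\ln(x/x^*)|\le\delta/r$. Replacing $x^*$ by $x$ moves all the $\phi_i$ in the same direction, each by $O(\delta\phi_i(1-\phi_i))$. So $K_x$ and $K$ are comparable in the semidefinite order, and their traces differ by $O(\delta\mathcal R)$. In particular $\var(K_x)=O(\mathcal R)$. By Fact~\ref{fact:dpp}(c) and Lemmas~\ref{lem:sample} and~\ref{lem:filter}, the sample $A$ can be coupled with $S$ so that $D=|A\triangle S|$ has mean $O(\delta\mathcal R)$. If $C_1$ is large, Markov's inequality shows that \eqref{eq:ideal} and $D\le j/(16\ell)$ hold together with probability $\Omega(\eps^3\ell^{-3/2})$.

If $D=0$, then $A=S$, and extending it does not increase $f$. If $D\ge1$, then $j\ge16\ell$. The budget left for \textsc{Extend} is then at least $(j-1)/2-D-1\ge j/4\ge4\ell D$. By Lemma~\ref{lem:extend}, the recorded set has cost at most $f(S)+e^{-\ell}n^2\le f(S)+\eps\Lambda$.

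Thus each repetition records a set of cost $(2+O(\eps))\Lambda_k$ with probability $\Omega(\eps^4\ell^{-3/2})$. With high probability, one of the $1/\delta$ repetitions does so.
\end{proof}

\section{Conclusions}

We have shown that the Laplacian spectrum determines the best current flow closeness of $k$ vertices up to a factor $2$, and that this factor is exact. A group within $2+\eps$ of the spectral bound can be found in nearly linear time for every $k$, and the greedy guarantee can be met in the same time. We have not determined the best ratio to $\OPT$ that is achievable in polynomial time. It lies between the constant $1+\alpha$ of Theorem~\ref{thm:hard} and $2$, and by Theorem~\ref{thm:spec} any improvement on $2$ needs a stronger lower bound than $\Lambda_k$. It also remains open to obtain the factor $2$ deterministically.

\end{document}
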